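\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Perp}{\perp \!\!\! \perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
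\newtheorem{example}[theorem]{Example}

\title[Conditional independence for L\'evy processes]{Conditional independence for L\'evy processes\\ via products over jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graphical models for L\'evy processes rest on a theorem of Engelke, Ivanovs and Th{\o}stesen: for a process without Brownian part, and under an explosiveness condition, conditional independence of the sample paths is equivalent to conditional independence under the L\'evy measure. We give a short proof of this theorem. Testing the paths against products over their jumps turns conditional independence into an equality of two inner products of deterministic functions, and this single computation serves both implications. We do not split or approximate the process, we need no induction, and we quote only textbook results. The proof also describes conditional independence of the paths when the explosiveness condition fails.
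\end{abstract}

\maketitle

\section{Introduction}

Let $\X=(X(t))_{t\geq0}$ be a L\'evy process in $\R^d$, that is, a c\`adl\`ag process started at the origin whose increments are stationary and independent. If $\X$ has no Brownian part, then its law is determined up to a drift by the L\'evy measure $\Lambda$, which gives the rates of jumps of all sizes. Every dependence property of the components must then be visible in $\Lambda$.

For conditional independence, the translation is the main result of \citet[Theorem~4.3]{EIT}. For a partition $A,B,C$ of $\{1,\dots,d\}$, and under an explosiveness condition on $\Lambda$, they prove that
\begin{equation}\label{eq:main}
\X_A\Perp\X_B\mid\X_C\quad\Leftrightarrow\quad A\perp B\mid C\,[\Lambda].
\end{equation}
The left-hand side concerns entire sample paths. The right-hand side asks for ordinary conditional independence under each normalized restriction of $\Lambda$ to a product set bounded away from the origin. This equivalence underlies L\'evy graphical models and the methods for learning their graphs \citep{EIT,BEV}.

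We prove~\eqref{eq:main} by a computation with the random variables
\[
Z_f=c_f\prod_{t>0}\bigl\{1-f(t,\Delta X(t))\bigr\},
\]
where $\Delta X(t)$ is the jump at time $t$, the function $f$ is deterministic, and the constant $c_f$ makes the mean equal to one. Write $\inner{f}{g}$ for the integral of $fg$ against $\dd t\,\Lambda(\dd x)$, and $Kf$ for the average of $f$ given the $C$-component of the jump. It takes a few lines to see that
\begin{equation}\label{eq:key}
\e\bigl[\mathrm{Cov}(Z_f,Z_g\mid\X_C)\bigr]=e^{\inner{f}{g}}-e^{\inner{Kf}{Kg}}.
\end{equation}
There are enough of these variables to test conditional independence. The left-hand side of~\eqref{eq:main} therefore holds exactly when $\inner{f}{g}=\inner{Kf}{Kg}$ for all functions $f$ of the jumps of $\X_{A\cup C}$ and $g$ of the jumps of $\X_{B\cup C}$. From this point on the process plays no role, and it remains to compare two properties of the measure $\Lambda$.

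Earlier arguments are discussed in Section~\ref{sec:review}, and Section~\ref{sec:prelim} states the four standard facts that we use. Section~\ref{sec:paths} characterizes conditional independence of the paths for an arbitrary L\'evy measure, and Section~\ref{sec:measure} deduces~\eqref{eq:main}. Appendix~\ref{sec:proofs} contains complete proofs.

\subsection{Earlier proofs and related ideas}\label{sec:review}

Conditional independence for infinite measures was defined by \citet{EIS}, who extended a notion from extreme value theory due to \citet{EH}. Their Theorems~4.1 and~4.4 and Proposition~5.1 express it through a smaller class of test sets, through a probability kernel and, for $C=\emptyset$, through the support of $\Lambda$. The link between $A\perp B\mid C\,[\Lambda]$ and conditions~(a) and~(b) of Proposition~\ref{prop:paths} below is due to them. We prove this link directly in Appendix~\ref{proof:main}, so that none of their results is assumed.

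The original proof of~\eqref{eq:main} in \citet[Appendix~A.6]{EIT} uses a separate argument for each implication. From left to right, the process is decomposed in two different ways and the reduction to the smaller test class is invoked. From right to left there are three stages: compound Poisson processes, almost sure limits of these, and an induction on the size of $C$ that starts from the known criterion for independence of L\'evy processes. Auxiliary arguments show that conditional independence survives the limits and the sums of processes that occur on the way.

\citet{BR} prove an analogue of~\eqref{eq:main} for the projections of a Poisson point process with mean measure $\Lambda$. That statement has no time coordinate, but their arguments are written for general Borel spaces and suggest a second route to~\eqref{eq:main}. They view the points as marked by a kernel. One implication follows by differentiating a conditional Laplace transform and applying a uniqueness lemma for Poisson integrals, and the other by enumerating the points and representing the marks through independent uniform variables. A further analysis carries the result over to punctured spaces. In our proof, identity~\eqref{eq:key} does the work of the probabilistic steps in either approach. It covers both implications, and it treats the jumps with and without a $C$-component together.

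The tool itself is classical. The variables $Z_f$ are the exponential vectors of the Poisson space; see, for instance, \citet{Surgailis}. Lemma~\ref{lem:products}(iii) is a form of the known fact that the second quantization of a conditional expectation on the base space is a conditional expectation on the Poisson space, which \citet{Roy} applies to relatively independent joinings. Deriving a Markov property from a relation between projections in this way is familiar from the Gaussian setting \citep{Nelson}. Our contribution is to apply this device to~\eqref{eq:main}, in an elementary form that needs no chaos expansion.

\section{Preliminaries}\label{sec:prelim}

We fix a partition $A,B,C$ of $V=\{1,\dots,d\}$. For $D\subseteq V$ we put $x_D=(x_i)_{i\in D}$ and $\E^D=\R^D\setminus\{0\}$, and we let $\Lambda_D=\Lambda(x_D\in\cdot\,)$ be the marginal of $\Lambda$ on $\E^D$. Empty index sets are allowed, with the convention $\R^\emptyset=\{0\}$. The space of square integrable $\sigma(\X_D)$-measurable random variables is denoted by $L^2(\X_D)$. All subsets of Euclidean spaces, and all functions on them, are taken to be Borel.

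\subsection{Jumps of a L\'evy process}

Throughout, $\X$ has characteristic triplet $(\gamma,0,\Lambda)$. The measure $\Lambda$ has no mass at the origin and is finite on sets bounded away from it. We write $\Delta X(t)=X(t)-X(t-)$ and $\mu(\dd t,\dd x)=\dd t\,\Lambda(\dd x)$ on $(0,\infty)\times\R^d$.

\begin{enumerate}[(F1)]
\item \emph{Exponential formula.} The points $(t,\Delta X(t))$ with $\Delta X(t)\neq0$ form a Poisson process with intensity $\mu$ \citep[Theorem~19.2]{Sato}. Its Laplace functional \citep[Theorem~3.9]{LP}, evaluated at $-\log(1-f)$, gives
\[
\e\prod_{t:\,\Delta X(t)\neq0}\bigl\{1-f(t,\Delta X(t))\bigr\}=\exp\Bigl(-\int f\,\dd\mu\Bigr),\qquad 0\leq f<1.
\]
\item \emph{L\'evy--It\^o representation.} Each $\X_D$ is a L\'evy process without Brownian part and with L\'evy measure $\Lambda_D$, and so it is a linear drift plus the compensated sum of its own jumps \citep[Proposition~11.10 and Theorem~19.2]{Sato}. In particular, $\sigma(\X_D)$ is generated up to null sets by the counts
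\[
N_D(s,M)=\#\{t\in(0,s]:\Delta X_D(t)\in M\},
\]
where $s>0$ and $M\subseteq\R^D$ is bounded away from the origin.
\end{enumerate}

\subsection{Density and disintegration}

The other two facts belong to measure theory.

\begin{enumerate}[(F1),start=3]
\item \emph{Density.} If a vector space of bounded random variables contains the constants and is closed under products, then it is dense in the $L^2$-space of the $\sigma$-algebra that it generates. This is the functional monotone class theorem \citep[Theorem~I.21]{DM}, applied to the bounded elements of the closure.
\item \emph{Disintegration.} Since $\Lambda_C$ is $\sigma$-finite, there is a probability kernel $(\nu_z)_{z\in\E^C}$ to $\R^A\times\R^B$, unique up to a $\Lambda_C$-null set, such that
\begin{equation}\label{eq:kernel}
\Lambda(E\times F\times G)=\int_G\nu_z(E\times F)\,\Lambda_C(\dd z),\qquad E\subseteq\R^A,\ F\subseteq\R^B,\ G\subseteq\E^C;
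\end{equation}
see \citet[Theorem~3.4]{Kallenberg}.
\end{enumerate}

We denote the marginals of $\nu_z$ on $\R^A$ and $\R^B$ by $\alpha_z$ and $\beta_z$.

\section{Conditional independence for the sample paths}\label{sec:paths}

The relation $\X_A\Perp\X_B\mid\X_C$ has its usual meaning: $\p(S\cap T\mid\X_C)=\p(S\mid\X_C)\,\p(T\mid\X_C)$ almost surely for all $S\in\sigma(\X_A)$ and $T\in\sigma(\X_B)$. We first introduce test variables whose conditional expectations are explicit, and then read off what this relation says about $\Lambda$. No explosiveness is assumed in this section.

\subsection{Products over jumps}

\begin{definition}\label{def:products}
For $D\subseteq V$, let $\cH_D$ be the set of $\mu$-integrable functions $f\colon(0,\infty)\times\R^d\to[0,1)$ such that $f(t,x)$ depends only on $(t,x_D)$ and vanishes when $x_D=0$. For $f,g\in\cH_V$ we put
\[
Z_f=\exp\Bigl(\int f\,\dd\mu\Bigr)\prod_{t>0}\bigl\{1-f(t,\Delta X(t))\bigr\},\qquad \inner{f}{g}=\int fg\,\dd\mu,
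\]
and, with $y$ ranging over $\R^A\times\R^B$,
\[
Kf(t,x)=\begin{cases}\int f(t,y,x_C)\,\nu_{x_C}(\dd y),&x_C\neq0,\\ 0,&x_C=0.\end{cases}
\]
\end{definition}

Every $\cH_D$ is contained in $\cH_V$, and every $Z_f$ is bounded. If $f\in\cH_D$, then only the jumps of $\X_D$ enter the product, so that $Z_f\in L^2(\X_D)$.

\begin{lemma}\label{lem:products}
Let $f,g\in\cH_V$ and $D\subseteq V$. Then
\begin{enumerate}[(i)]
\item $\e[Z_fZ_g]=e^{\inner{f}{g}}$;
\item the variables $Z_h$, $h\in\cH_D$, span a dense subspace of $L^2(\X_D)$;
\item $Kf\in\cH_C$ and $\e[Z_f\mid\X_C]=Z_{Kf}$.
\end{enumerate}
\end{lemma}

The lemma is proved in Appendix~\ref{proof:products}. Parts~(i) and~(iii) together give~\eqref{eq:key}.

\subsection{Characterization for a general L\'evy measure}

By Lemma~\ref{lem:products}(ii), conditional independence amounts to equality of the two exponents in~\eqref{eq:key} for $f\in\cH_{A\cup C}$ and $g\in\cH_{B\cup C}$. Writing out these exponents gives the next result; see Appendix~\ref{proof:paths}.

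\begin{proposition}\label{prop:paths}
We have $\X_A\Perp\X_B\mid\X_C$ if and only if both of the following hold:
\begin{enumerate}[(a)]
\item $\nu_z=\alpha_z\otimes\beta_z$ for $\Lambda_C$-almost all $z\in\E^C$;
\item $\Lambda(x_A\neq0,\,x_B\neq0,\,x_C=0)=0$.
\end{enumerate}
\end{proposition}

In words, when $\X_C$ jumps, the accompanying jumps of $\X_A$ and $\X_B$ are independent given the size of that jump, and at all other times $\X_A$ and $\X_B$ do not jump together. For $C=\emptyset$ condition~(a) is void, and we recover the classical criterion for independence.

\section{Conditional independence for the L\'evy measure}\label{sec:measure}

Let $\cR(\Lambda)$ consist of the product sets $R=\times_{v\in V}R_v$, $R_v\subseteq\R$, that are bounded away from the origin and satisfy $\Lambda(R)>0$. For such a set we write $R=R_A\times R_B\times R_C$ and $\p_R=\Lambda(\cdot\cap R)/\Lambda(R)$.

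\begin{definition}[\citealp{EIS}]\label{def:measure}
We write $A\perp B\mid C\,[\Lambda]$ if, for every $R\in\cR(\Lambda)$, a random vector $Y\sim\p_R$ satisfies $Y_A\Perp Y_B\mid Y_C$.
\end{definition}

The explosiveness condition of \citet{EIT}, whose label we keep, reads
\begin{equation}\label{eq:A2}\tag*{[A2]}
\Lambda(x_i\neq0,\,x_{V\setminus D}=0)\in\{0,\infty\}\qquad\text{for all $D\subseteq V$ and $i\in D$.}
\end{equation}

\begin{theorem}[{\citealp[Theorem~4.3]{EIT}}]\label{thm:main}
Let $\X$ be a L\'evy process with triplet $(\gamma,0,\Lambda)$, and let $A,B,C$ be a partition of $V$. Then $\X_A\Perp\X_B\mid\X_C$ implies $A\perp B\mid C\,[\Lambda]$. If \ref{eq:A2} holds, then the two statements are equivalent.
\end{theorem}

The proof in Appendix~\ref{proof:main} compares Definition~\ref{def:measure} with conditions~(a) and~(b). The main observation is that a product measure remains a product measure after conditioning on a product set. Explosiveness is needed only to obtain~(b), and there it cannot be omitted.

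\begin{example}
Take $d=2$, $A=\{1\}$, $B=\{2\}$, $C=\emptyset$, and let $\Lambda$ be the unit mass at $(1,1)$. Every $\p_R$ is a point mass, so Definition~\ref{def:measure} is satisfied. Condition~(b) fails, and indeed $\X_1$ and $\X_2$ are the same Poisson process up to drifts.
\end{example}

\begin{remark}
The proof uses \ref{eq:A2} only through the property that $\Lambda(x_i\neq0,\,x_C=0)\in\{0,\infty\}$ for $i\in A$. This property passes to every marginal that contains $A\cup C$. If $A,B,C$ are disjoint but do not exhaust $V$, then $A\perp B\mid C\,[\Lambda]$ is defined through $\Lambda_{A\cup B\cup C}$. Applying the proof to $\X_{A\cup B\cup C}$ shows that Theorem~\ref{thm:main} holds in this case as well.
\end{remark}

\section{Conclusion}

The probabilistic content of Theorem~\ref{thm:main} is the exponential formula for Poisson processes, together with the fact that the jumps determine the path. Through identity~\eqref{eq:key} they reduce conditional independence of the paths to a relation between inner products, much as for Gaussian vectors. The explosiveness condition has no part in this reduction. Its only purpose is to make the test sets in Definition~\ref{def:measure} detect common jumps of $\X_A$ and $\X_B$ at times when $\X_C$ does not jump.

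\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:products}}\label{proof:products}

\begin{proof}
(i) Since $(1-f)(1-g)=1-(f+g-fg)$, each $\cH_D$ is closed under $(f,g)\mapsto f+g-fg$, and
\begin{equation}\label{eq:mult}
Z_fZ_g=e^{\inner{f}{g}}Z_{f+g-fg}.
\end{equation}
The last factor has mean one by (F1).

(ii) The span contains $Z_0=1$ and is closed under products by~\eqref{eq:mult}. For $s,M$ as in (F2) it contains $2^{-N_D(s,M)}$, which is a multiple of $Z_h$ with $h=\frac12\one\{t\leq s,\,x_D\in M\}$. Hence it generates $\sigma(\X_D)$ up to null sets, and (F3) applies.

(iii) By~\eqref{eq:kernel} we have $\int Kf\,\dd\mu=\int_{\{x_C\neq0\}}f\,\dd\mu<\infty$, and so $Kf\in\cH_C$. Any $h\in\cH_C$ depends only on $(t,x_C)$ and vanishes on $\{x_C=0\}$, so~\eqref{eq:kernel} also gives $\inner{f}{h}=\inner{Kf}{h}$. By~(i), the difference $Z_f-Z_{Kf}$ is orthogonal to every such $Z_h$, and by~(ii) to all of $L^2(\X_C)$. As $Z_{Kf}\in L^2(\X_C)$, the claim follows.
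\end{proof}

\subsection{Proof of Proposition~\ref{prop:paths}}\label{proof:paths}

\begin{proof}
Consider the continuous bilinear form
\[
Q(\xi,\eta)=\e[\xi\eta]-\e\bigl[\e[\xi\mid\X_C]\,\e[\eta\mid\X_C]\bigr],\qquad \xi\in L^2(\X_{A\cup C}),\ \eta\in L^2(\X_{B\cup C}).
\]
By definition, $\X_A\Perp\X_B\mid\X_C$ means that $Q(\one_{S\cap U},\one_{T\cap U'})=0$ for all $S\in\sigma(\X_A)$, $T\in\sigma(\X_B)$ and $U,U'\in\sigma(\X_C)$. These indicators span dense subspaces by (F3), so this is the same as $Q=0$. By Lemma~\ref{lem:products} we may instead test $Q$ on the products over jumps, for which $Q(Z_f,Z_g)=e^{\inner{f}{g}}-e^{\inner{Kf}{Kg}}$. Thus $\X_A\Perp\X_B\mid\X_C$ is equivalent to
\begin{equation}\label{eq:orth}
\inner{f}{g}=\inner{Kf}{Kg}\qquad\text{for all $f\in\cH_{A\cup C}$ and $g\in\cH_{B\cup C}$.}
\end{equation}

Here $f$ does not depend on $x_B$ and $g$ does not depend on $x_A$, so~\eqref{eq:kernel} and Fubini's theorem give
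\begin{align*}
\inner{f}{g}&=\int_0^\infty\!\!\int_{\E^C}\int(fg)(t,y,z)\,\nu_z(\dd y)\,\Lambda_C(\dd z)\,\dd t+\int_{\{x_C=0\}}fg\,\dd\mu,\\
\inner{Kf}{Kg}&=\int_0^\infty\!\!\int_{\E^C}\int(fg)(t,y,z)\,(\alpha_z\otimes\beta_z)(\dd y)\,\Lambda_C(\dd z)\,\dd t.
\end{align*}
On $\{x_C=0\}$ the product $fg$ vanishes unless $x_A\neq0$ and $x_B\neq0$. Therefore (a) and~(b) imply~\eqref{eq:orth}.

Conversely, apply~\eqref{eq:orth} to $f=\frac12\one\{t\leq1,\,x_A\in E,\,x_C\in G\}$ and $g=\frac12\one\{t\leq1,\,x_B\in F,\,x_C\in G\}$, where $E\times G$ and $F\times G$ are bounded away from the origin. This yields
\[
\Lambda(E\times F\times G)=\int_{G\setminus\{0\}}\alpha_z(E)\beta_z(F)\,\Lambda_C(\dd z).
\]
Taking $E,F$ arbitrary and $G$ bounded away from the origin, we see by monotone convergence that $\alpha_z\otimes\beta_z$ satisfies~\eqref{eq:kernel}, and (a) follows by uniqueness. Taking $G=\{0\}$, $E=\{\|x_A\|>\epsilon\}$ and $F=\{\|x_B\|>\epsilon\}$, and letting $\epsilon\downarrow0$, we obtain~(b).
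\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

\begin{proof}
By Proposition~\ref{prop:paths} we may replace $\X_A\Perp\X_B\mid\X_C$ by (a) and~(b). Let $R\in\cR(\Lambda)$ and $Y\sim\p_R$. By~\eqref{eq:kernel}, the law of $Y_C$ on $\E^C$ has $\Lambda_C$-density $\one_{R_C}(z)\,\nu_z(R_A\times R_B)/\Lambda(R)$, and for almost all $z\neq0$ under this law,
\begin{equation}\label{eq:condlaw}
\p\bigl((Y_A,Y_B)\in\cdot\mid Y_C=z\bigr)=\nu_z(\,\cdot\mid R_A\times R_B).
\end{equation}

\emph{Part 1:} Assume (a) and~(b). By~(a), the law in~\eqref{eq:condlaw} is the product $\alpha_z(\,\cdot\mid R_A)\otimes\beta_z(\,\cdot\mid R_B)$. It remains to condition on $Y_C=0$ when this event has positive probability. In that case $0\in R_C$, and since $0\notin R$ we may assume by symmetry that $0\notin R_A$. Then (b) forces $Y_B=0$ almost surely on $\{Y_C=0\}$, so $Y_A$ and $Y_B$ are independent given this event too. Hence $A\perp B\mid C\,[\Lambda]$.

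\emph{Part 2:} Assume $A\perp B\mid C\,[\Lambda]$ and \ref{eq:A2}. For $c\in C$ and $n\in\N$, the set $R=\{|x_c|>1/n\}$ is either $\Lambda$-null or in $\cR(\Lambda)$. In the second case the law in~\eqref{eq:condlaw} is $\nu_z$ itself. In both cases, therefore, $\nu_z$ is a product measure for $\Lambda_C$-almost all $z$ with $|z_c|>1/n$. These countably many sets cover $\E^C$, which proves~(a).

Suppose that (b) fails. Then there are $i\in A$, $j\in B$ and $\epsilon>0$ with $\Lambda(E_\epsilon\cap F)>0$, where now
\[
E_\delta=\{|x_i|>\delta,\,x_C=0\},\qquad F=\{|x_j|>\epsilon\}
\]
are subsets of $\R^d$. For $0<\delta\leq\epsilon$ we have $E_\delta\in\cR(\Lambda)$. Under $\p_{E_\delta}$ the vector $Y_C$ is constant, so the events $\{|Y_i|>\epsilon\}$ and $\{|Y_j|>\epsilon\}$ are independent. This means that
\[
\Lambda(E_\epsilon\cap F)\,\Lambda(E_\delta)=\Lambda(E_\epsilon)\,\Lambda(E_\delta\cap F)\leq\Lambda(E_\epsilon)\,\Lambda(F)<\infty.
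\]
Letting $\delta\downarrow0$ gives $0<\Lambda(x_i\neq0,\,x_C=0)<\infty$, which contradicts \ref{eq:A2} with $D=A\cup B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai and Routh(2026)]{BR}
S.~Bai and V.~Routh.
\newblock Conditional independence under infinite measures and Poisson point processes.
\newblock arXiv:2604.01399, 2026.

\bibitem[Br\"uck et~al.(2026)]{BEV}
F.~Br\"uck, S.~Engelke, and S.~Volgushev.
\newblock Graph structure learning for stable processes.
\newblock arXiv:2601.06264, 2026.

\bibitem[Dellacherie and Meyer(1978)]{DM}
C.~Dellacherie and P.-A. Meyer.
\newblock \emph{Probabilities and Potential}.
\newblock North-Holland, 1978.

\bibitem[Engelke and Hitz(2020)]{EH}
S.~Engelke and A.~S. Hitz.
\newblock Graphical models for extremes.
\newblock \emph{J. R. Stat. Soc. Ser. B}, 82:871--932, 2020.

\bibitem[Engelke et~al.(2024)]{EIT}
S.~Engelke, J.~Ivanovs, and J.~D. Th{\o}stesen.
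\newblock L\'evy graphical models.
\newblock arXiv:2410.19952, 2024.

\bibitem[Engelke et~al.(2025)]{EIS}
S.~Engelke, J.~Ivanovs, and K.~Strokorb.
\newblock Graphical models for infinite measures with applications to extremes.
\newblock \emph{Ann. Appl. Probab.}, 35:3490--3542, 2025.

\bibitem[Kallenberg(2021)]{Kallenberg}
O.~Kallenberg.
\newblock \emph{Foundations of Modern Probability}.
\newblock Springer, third edition, 2021.

\bibitem[Last and Penrose(2017)]{LP}
G.~Last and M.~Penrose.
\newblock \emph{Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem[Nelson(1973)]{Nelson}
E.~Nelson.
\newblock The free Markoff field.
\newblock \emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem[Roy(2009)]{Roy}
E.~Roy.
\newblock Poisson suspensions and infinite ergodic theory.
\newblock \emph{Ergodic Theory Dynam. Systems}, 29:667--683, 2009.

\bibitem[Sato(1999)]{Sato}
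K.~Sato.
\newblock \emph{L\'evy Processes and Infinitely Divisible Distributions}.
\newblock Cambridge University Press, 1999.

\bibitem[Surgailis(1984)]{Surgailis}
D.~Surgailis.
\newblock On multiple Poisson stochastic integrals and associated Markov semigroups.
\newblock \emph{Probab. Math. Statist.}, 3:217--239, 1984.

\end{thebibliography}

\end{document}
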